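\documentclass[11pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcommand{\z}{\zeta}
\newcommand{\f}{\phi}
\newcommand{\ka}{\kappa}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ov}{\overline}
\newcommand{\heading}[1]{\bigskip\stepcounter{section}%
  \noindent{\bf\thesection. #1}.}

\begin{document}

\title{\bf A Short Proof of the Ismail--Witte Differential Relation
for Polynomials Orthogonal on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the differential relation of Ismail and Witte directly from the
definition of orthogonality. The proof consists of one integration by parts
and a three term identity for $2\times2$ determinants. It needs no orthogonal
expansion, summation formula or recurrence relation, and it applies to every
absolutely continuous weight. The formulas obtained on the way also give short
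proofs of their functional equation, their $q$-difference relation and their
evaluation of discriminants.
\end{abstract}

\bigskip
{\bf Running Title}: The Ismail--Witte Relation

\heading{Introduction}
Consider a weight $w\ge0$ on the unit circle and the inner product
\begin{equation}
(f,g)=\oint f(\z)\,\ov{g(\z)}\,w(\z)\,\frac{d\z}{i\z},\qquad (1,1)=1,
\end{equation}
where $\oint$ is taken counterclockwise over $|\z|=1$. The orthonormal
polynomials and their reciprocals are
\begin{equation}
\f_n(z)=\ka_nz^n+\cdots,\quad \ka_n>0,\qquad
\f_n^*(z)=z^n\,\ov{\f_n(1/\bar z)},
\end{equation}
and the external field $v$ is given by $w=e^{-v}$. For the general theory see
\cite{Sz}.

The main theorem of Ismail and Witte \cite[Theorem 2.1]{IW} expresses $\f_n'$
through $\f_{n-1}$, $\f_n$ and $\f_n^*$, with coefficients that are integrals
of the divided difference of $v'$. It is the source of their ladder operators
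and of their second order differential equation. The real line counterpart is
due to Bauldry \cite{Ba}, Bonan and Clark \cite{BoCl}, and Chen and Ismail
\cite{ChIs}. The proof in \cite{IW} expands $\f_n'$ in the basis $\{\f_k\}$,
integrates each coefficient by parts, and sums the result by the
Christoffel--Darboux formula, which has to be established beforehand. Simanek
\cite{Sk} takes the same route for paraorthogonal polynomials. Forrester and
Witte \cite{FW} extend the theory to complex weights, and Basor and Chen
\cite{BaCh} study the compatibility conditions. Branquinho, Foulqui\'e-Moreno
and Rampazzi \cite{BFR} derive differential relations for generalized
semiclassical weights from a Riemann--Hilbert problem.

In \S2 we prove the theorem without any preliminary result. We merge its two
integrals into one, integrate by parts, and evaluate what remains by
orthogonality and the polynomial identity (\ref{three}). The integration by
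parts is that of \cite{IW}, and the use of the weight $\z^{-n}w$ to remove
complex conjugates is familiar from the Riemann--Hilbert method \cite{BDJ}.
The consequence (\ref{rep}) of (\ref{three}) is classical: it is the
reproducing property of the Christoffel--Darboux kernel. Szeg\H{o}
\cite[\S11.4]{Sz} verifies it up to a constant by divided differences and then
determines the constant. Other proofs are in \cite[\S3]{Si}, and the point of
view of Bezoutians is in \cite{La}, \cite{LP}. What is gained here is that
(\ref{three}) delivers this property and its constant in one line, in a form
that applies directly to $\f_n'$, so that no sum over $k$ is ever formed.

The later sections reuse the formulas of \S2. We obtain the functional equation
of \cite{IW} in \S3, the $q$-difference relation in \S4, and the discriminants
in \S5. All the identities stated as theorems are due to Ismail and Witte, and
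our contribution lies in the proofs. Their examples and their $q$-analogue of
the functional equation are not treated here.

\heading{Differential Equations}
On the circle, derivatives are taken along the circle, so that
$w'(\z)=(i\z)^{-1}\frac{d}{d\theta}w(e^{i\theta})$ at $\z=e^{i\theta}$, and
$v'w$ means $-w'$. For fixed $z$ we write
\[
V(\z)=\frac{v'(z)-v'(\z)}{z-\z}.
\]

\begin{thm}\label{main}
Suppose that $w$ is absolutely continuous on the unit circle. Let $z$ be a
point at which $v'(z)$ is defined and for which $Vw$ is integrable over the
circle. Then, for $n\ge1$,
\begin{align}
\f_n'(z)=n\frac{\ka_{n-1}}{\ka_n}\f_{n-1}(z)
&-i\f_n^*(z)\oint V(\z)\f_n(\z)\ov{\f_n^*(\z)}\,w(\z)\,d\z \label{diff}\\
&+i\f_n(z)\oint V(\z)\f_n(\z)\ov{\f_n(\z)}\,w(\z)\,d\z. \nonumber
\end{align}
\end{thm}

\noindent{\bf Proof.} Write $\f=\f_n$ and
\[
\cL(F)=\frac1i\oint F(\z)\,\z^{-n}w(\z)\,d\z .
\]
On the circle $\ov{\f}=\z^{-n}\f^*$ and $\ov{\f^*}=\z^{-n}\f$. Hence
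$\cL(\f\z^k)=(\f,\z^{n-1-k})$ and $\cL(\f^*\z^k)=(\z^{k+1},\f)$. Since $\f$ is
orthogonal to $1,\dots,\z^{n-1}$ and $(\f,\z^n)=1/\ka_n$, every polynomial
$p=p_0+\dots+p_{n-1}\z^{n-1}$ satisfies
\begin{equation}\label{orth}
\cL(\f p)=0,\qquad \cL(\f p/\z)=p_0/\ka_n,\qquad
\cL(\f^*p)=p_{n-1}/\ka_n .
\end{equation}

If $f$ and $g$ are polynomials of degree at most $n$, then
\[
[f,g](\z)=\frac{f(\z)g(z)-f(z)g(\z)}{\z-z}
\]
is a polynomial in $\z$ of degree less than $n$. Put $b=[\f,\f^*]$.
Multiplying out shows that
\begin{equation}\label{three}
p\,b=\f\,[p,\f^*]+\f^*\,[\f,p].
\end{equation}
For $\deg p<n$ the coefficient of $\z^{n-1}$ in $[\f,p]$ is $\ka_np(z)$, so
(\ref{orth}) gives
\begin{equation}\label{rep}
\cL(p\,b)=p(z),\qquad \deg p<n.
\end{equation}
As $\cL(\f_{n-1}\z^k)=(\f_{n-1},\z^{n-1-k})$, the case $p=\f_{n-1}$ reads
\begin{equation}\label{b0}
b(0)=\ka_{n-1}\f_{n-1}(z).
\end{equation}

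The last two terms of (\ref{diff}) add up to $\cL\big((\z-z)V\f b\big)$, that
is, to $\cL(v'\f b)-v'(z)\cL(\f b)$. Here $\cL(\f b)=0$ by (\ref{orth}).
Integrating by parts and using (\ref{orth}), (\ref{rep}) and (\ref{b0}), we get
\begin{equation}\label{parts}
\cL(v'\f b)=\cL(\f'b)+\cL(\f b')-n\,\cL(\f b/\z)
=\f'(z)+0-n\frac{\ka_{n-1}}{\ka_n}\f_{n-1}(z).
\end{equation}
This is (\ref{diff}). \hfill$\square$

\medskip
\noindent{\bf Remark 1.}
In \cite{IW} the weight is differentiable near the circle and the integrals of
$\z^kVw$ exist for all integers $k$. These assumptions imply ours. Indeed,
$w'=-(\z-z)Vw-v'(z)w$ is then integrable, and an everywhere differentiable
function with an integrable derivative is absolutely continuous
\cite[Theorem 7.21]{Ru}. Theorem \ref{main} also covers weights such as
$|1-\z|^{2a}$, $0<a\le1/2$, which fail to be differentiable at a point.

\medskip
We now put (\ref{diff}) in the form of a lowering relation. Write $\cL_n$ for
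$\cL$ when the degree has to be shown, and set
\[
r_n=\f_n(0)/\ka_n,\qquad a_n=\cL_n(V\f_n^2),\qquad c_n=\cL_n(V\f_n\f_n^*).
\]
The last two terms of (\ref{diff}) are $a_n\f_n^*(z)-c_n\f_n(z)$. By the
definition of $b$, equation (\ref{b0}) is Szeg\H{o}'s recurrence
\begin{equation}\label{rec1}
\f_n(z)-r_n\f_n^*(z)=\frac{\ka_{n-1}}{\ka_n}\,z\f_{n-1}(z).
\end{equation}
When $r_n\ne0$ it removes $\f_n^*$ from (\ref{diff}) and leaves
\begin{equation}\label{lower}
\f_n'(z)=A_n(z)\f_{n-1}(z)-B_n(z)\f_n(z),
\end{equation}
where
\begin{equation}\label{AB}
A_n=\frac{\ka_{n-1}}{\ka_n}\Big(n-\frac{za_n}{r_n}\Big),\qquad
B_n=c_n-\frac{a_n}{r_n}.
\end{equation}
These are the coefficient functions of \cite{IW}.

\heading{Functional Equation}
The next result is \cite[Theorem 3.1]{IW}, with the index raised by one. As in
\cite{IW}, the proof is a direct computation. It is shortened by multiplying
(\ref{rec1}) by the other Szeg\H{o} recurrence \cite[(11.4.7)]{Sz},
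\begin{equation}\label{rec2}
\frac{\ka_n}{\ka_{n+1}}\f_{n+1}(z)=z\f_n(z)+r_{n+1}\f_n^*(z).
\end{equation}

\begin{thm}\label{fe}
Let $w$ and $z\ne0$ be as in Theorem \ref{main}. If $n\ge1$ and
$r_nr_{n+1}\ne0$, then
\begin{equation}\label{FE}
B_{n+1}+B_n-\frac{\ka_n}{\ka_{n-1}}\Big(\frac1z+\frac{r_n}{r_{n+1}}\Big)A_n
=-\frac nz-v'(z).
\end{equation}
\end{thm}

\noindent{\bf Proof.} Equation (\ref{rec1}) for the index $n+1$, together with
(\ref{rec2}), gives
\[
\f_{n+1}\,(\f_{n+1}-r_{n+1}\f_{n+1}^*)=\z\f_n\,(\z\f_n+r_{n+1}\f_n^*).
\]
Multiply by $V$ and apply $\cL_{n+1}$. Since $\cL_{n+1}(F)=\cL_n(F/\z)$ and
$\z V=zV+v'(\z)-v'(z)$, we obtain
\begin{equation}\label{step}
-r_{n+1}B_{n+1}=za_n+\cL_n(v'\f_n^2)-v'(z)\cL_n(\f_n^2)+r_{n+1}c_n.
\end{equation}
The first two relations in (\ref{orth}) show that
$\cL_n(\f_np/\z)=p(0)/\ka_n$ whenever $\deg p\le n$. Integration by parts
therefore gives
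\[
\cL_n(v'\f_n^2)=2\cL_n(\f_n\f_n')-n\cL_n(\f_n^2/\z)=-nr_n .
\]
Multiplying (\ref{rec2}) by $\f_n$ and applying $\cL_{n+1}$ gives
$0=\cL_n(\f_n^2)+r_{n+1}$. Thus (\ref{step}) becomes
\[
B_{n+1}+c_n+v'(z)=\frac{nr_n-za_n}{r_{n+1}}
=\frac{r_n}{r_{n+1}}\,\frac{\ka_n}{\ka_{n-1}}A_n .
\]
Finally $c_n=B_n+n/z-\ka_nA_n/(\ka_{n-1}z)$ by (\ref{AB}), and (\ref{FE})
follows. \hfill$\square$

\medskip
\noindent{\bf Remark 2.}
The same computation holds for $n=0$ if $\ka_0A_0/\ka_{-1}$ is read as
$-za_0$, as (\ref{AB}) suggests. This is the convention of \cite[\S4]{IW}.

\medskip
\noindent{\bf Remark 3.}
Eliminate $\f_n^*$ between (\ref{rec1}) and (\ref{rec2}), and substitute the
resulting expression for $\f_{n-1}$ in (\ref{lower}). In view of (\ref{FE}),
the outcome is the raising relation
\begin{equation}
\Big(-\frac{d}{dz}+B_{n+1}(z)+\frac nz+v'(z)\Big)\f_n(z)
=\frac{\ka_n\f_n(0)}{\ka_{n-1}\f_{n+1}(0)}\,\frac{A_n(z)}{z}\,\f_{n+1}(z).
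\end{equation}
Composing it with (\ref{lower}) gives the second order equation of \cite{IW}.

\heading{$q$-Difference Equations}
Fix $0<q<1$. Define the operator $D_q$ and the field $u$ by
\[
(D_qf)(z)=\frac{f(z)-f(qz)}{(1-q)z},\qquad (D_qw)(z)=-u(qz)w(qz),
\]
and put $U(\z)=(u(\z)-u(qz))/(\z-qz)$. The proof of Theorem \ref{main} carries
over, with the same polynomial $b$, to \cite[Theorem 4.1]{IW}.

\begin{thm}
Suppose that $w$ is continuous for $q\le|\z|\le1$ and analytic inside this
ring. If $u(qz)$ is defined and $Uw$ is integrable over the unit circle, then
for $n\ge1$
\begin{align}
(D_q\f_n)(z)=\frac{1-q^n}{1-q}\,\frac{\ka_{n-1}}{\ka_n}\f_{n-1}(z)
&-i\f_n^*(z)\oint U(\z)\f_n(\z)\ov{\f_n^*(q\z)}\,w(\z)\,d\z \label{qdiff}\\
&+i\f_n(z)\oint U(\z)\f_n(\z)\ov{\f_n(q\z)}\,w(\z)\,d\z. \nonumber
\end{align}
\end{thm}

\noindent{\bf Proof.} The weight is real on the unit circle, so Schwarz
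reflection extends it to $q\le|\z|\le1/q$. On the circle the definition of $u$
says that $uw=q\,[w(\z)-w(\z/q)]/((1-q)\z)$. For a Laurent polynomial $F$,
Cauchy's theorem gives
$\oint F(\z)w(\z/q)\,d\z/\z=\oint F(q\z)w(\z)\,d\z/\z$, and hence
\begin{equation}\label{qparts}
\oint F\,u\,w\,d\z=q\oint (D_qF)\,w\,d\z .
\end{equation}

For $|\z|=1$ we have $\ov{\f(q\z)}=(q/\z)^n\f^*(\z/q)$ and
$\ov{\f^*(q\z)}=(q/\z)^n\f(\z/q)$. Thus, with $\tilde b(\z)=q^nb(\z/q)$, the
last two terms of (\ref{qdiff}) add up to
\[
q^{-1}\cL\big((u(\z)-u(qz))\,\f\,\tilde b\big)=q^{-1}\cL(u\f\tilde b),
\]
because $\cL(\f\tilde b)=0$. Take $F=\z^{-n}\f\,\tilde b$ in (\ref{qparts}).
Since $F(q\z)=\z^{-n}\f(q\z)b(\z)$, we find from (\ref{orth}) and (\ref{rep})
that
\[
q^{-1}\cL(u\f\tilde b)
=\cL(b\,D_q\f)+\frac{\cL\big(\f\,(\tilde b-b)/\z\big)}{1-q}
=(D_q\f)(z)-\frac{1-q^n}{1-q}\,\frac{b(0)}{\ka_n}.
\]
Now (\ref{b0}) gives (\ref{qdiff}). \hfill$\square$

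\heading{Discriminants}
Let $z_1,\dots,z_n$ be the zeros of $\f_n$, repeated according to
multiplicity. For a degree reducing operator $T$, the generalized discriminant
of \cite{IW} is
\[
D(\f_n,T)=(-1)^{n(n-1)/2}\,\ka_n^{n-2}\prod_{j=1}^n(T\f_n)(z_j).
\]
The choice $T=d/dz$ gives the usual discriminant. Ismail and Witte evaluate
$D(\f_n,T)$ by an induction modelled on Schur's \cite{Sc}; for recent work on
discriminants of orthogonal polynomials see \cite{IJKS}. The argument below
uses a single degree $n$, and it allows any of the numbers $\f_j(0)$ to vanish.

\begin{thm}
For $n\ge1$,
\begin{equation}\label{Delta}
\prod_{j=1}^n\f_{n-1}(z_j)=\frac{r_n^{n-1}}{\ka_{n-1}^n}
\prod_{j=1}^{n-1}\ka_j^2 .
\end{equation}
Consequently, if $T\f_n=A_n\f_{n-1}-B_n\f_n$ with functions $A_n$, $B_n$ that
are finite at the zeros of $\f_n$, then
\begin{equation}\label{disc}
D(\f_n,T)=(-1)^{n(n-1)/2}\,\frac{\f_n(0)^{n-1}}{\ka_n\ka_{n-1}^n}
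\prod_{j=1}^{n-1}\ka_j^2\,\prod_{j=1}^nA_n(z_j).
\end{equation}
\end{thm}

\noindent{\bf Proof.} Formulas (\ref{orth})--(\ref{b0}) need no smoothness of
$w$ and hold for every complex $z$. For $z=z_j$ the polynomial $b$ is a
constant multiple of $\ell_j(\z)=\prod_{m\ne j}(\z-z_m)$. So $\cL(b)=1$ and
(\ref{b0}) give
\begin{equation}\label{zero}
\ka_{n-1}\f_{n-1}(z_j)\,\cL(\ell_j)=\ell_j(0).
\end{equation}
Put $N_j=\prod_{m<j}(\z-z_m)$ and $M_k=\prod_{m>k}(\z-z_m)$ for
$1\le j,k\le n$. Then $N_jM_j=\ell_j$, and for $j>k$ the product $N_jM_k$ is
$\f_n$ times a polynomial of degree less than $n$. By (\ref{orth}) the matrix
$(\cL(N_jM_k))$ is triangular. As $N_j$ and $M_k$ are monic of degrees $j-1$
and $n-k$, row and column operations give
\[
\prod_{j=1}^n\cL(\ell_j)=\det\big(\cL(\z^{j-1}\z^{n-k})\big)
=\det\big((\z^{j-1},\z^{k-1})\big)=\prod_{j=0}^{n-1}\ka_j^{-2}.
\]
The last step is Gram--Schmidt orthogonalization. Multiply the $n$ equations
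(\ref{zero}) and use $\prod_j\ell_j(0)=r_n^{n-1}$ and $\ka_0=1$. This proves
(\ref{Delta}), and (\ref{disc}) follows from
$(T\f_n)(z_j)=A_n(z_j)\f_{n-1}(z_j)$. \hfill$\square$

\end{document}
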